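\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem*{theoremintrod}{Theorem 4.2}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Div}{div}

\title[Rigidity of homogeneous Weyl connections]
{A short proof of the rigidity of stretched non-positive
homogeneous Weyl connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{53C24 (53C21, 53C30)}

\begin{document}

\begin{abstract}
Tereszkiewicz and Wojtkowski proved that an invariant stretched
non-positive vector field $E$ on a homogeneous space of a unimodular
Lie group is parallel. We deduce their theorem from one identity for
the divergence of $\nabla_EE$. The identity follows in a few lines from
the definition of curvature, and no calculation in the Lie algebra is
needed.
\end{abstract}

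\maketitle

\section{Introduction}

Consider a Riemannian manifold $M$ with the scalar product
$\langle\cdot,\cdot\rangle$ and the Levi-Civita connection $\nabla$.
Each vector field $E$ on $M$ gives rise to a torsion free connection
\begin{equation}\label{weyl}
\widehat\nabla_XY=\nabla_XY+\langle E,Y\rangle X+\langle E,X\rangle Y
-\langle X,Y\rangle E,
\end{equation}
called a {\it Weyl connection}, \cite{F}. Its curvature operator
\[
\widehat R(X,Y)=\widehat\nabla_X\widehat\nabla_Y
-\widehat\nabla_Y\widehat\nabla_X-\widehat\nabla_{[X,Y]}
\]
is a skew-symmetric operator plus a multiple of the identity. For
orthonormal $X,Y$ only the skew-symmetric part contributes to
$\langle\widehat R(X,Y)Y,X\rangle$, and this number is the
{\it sectional curvature} $\widehat K(X,Y)$ of the plane spanned by $X$
and $Y$. We write $R$ and $K$ for the curvatures of $\nabla$.

The sign of $\widehat K$ matters in dynamics. Wojtkowski, \cite{W},
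identified the trajectories of Gaussian thermostats with Weyl geodesics,
and he showed that negative sectional curvature yields a dominated
splitting. Lowering the kinetic energy of the thermostat amounts to
replacing $E$ by $\gamma E$ with a large constant $\gamma$. Following
Tereszkiewicz and Wojtkowski, \cite{T-W}, we call $E$
{\it stretched non-positive} (SNP) if for all sufficiently large $\gamma$
the Weyl connection of $\gamma E$ has no positive sectional curvature.

The subject of this note is their main theorem, \cite[Theorem 7.1]{T-W}.

\begin{theoremintrod}
Let $G$ be a unimodular Lie group, $H$ a compact subgroup, and let
$M=G/H$ carry a $G$-invariant metric. Then every $G$-invariant SNP
vector field on $M$ is parallel.
\end{theoremintrod}

Boche\'nski, Jastrz\c{e}bski and Tralle, \cite{B-J-T}, used this theorem
to describe the SNP connections on unimodular solvable groups.
Non-positive connections on three dimensional solvable groups were
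studied recently by Dudek and Tralle, \cite{D-T}. We know of no earlier
proof of the theorem other than the original one.

That proof takes place in the Lie algebra. It needs a formula for the
sectional curvature of a homogeneous space, derived in
\cite[Section 6]{T-W} from Jacobi fields along geodesics lifted to $G$.
After a decomposition of $ad_E$ the formula is used twice. A summation
gives the Ricci curvature of $E$ and shows that $\nabla_YE=0$ for
$Y\perp E$. This is then substituted back to show that the field
$F=\nabla_EE$ vanishes.

Our simplification is to leave the direction of $F$ out of the sum. If
$Y$ is orthogonal to both $E$ and $F$, then $K(E,Y)$ can be read off from
the definition of curvature, because the one troublesome term is the
derivative of a product of two vanishing factors. The sum of these
curvatures alone is $\Div F$ plus a sum of squares, and $|F|^2$ is one of
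the squares. So $\nabla E=0$ follows in one step. The group serves only
to ensure that $E$ and $F$ have constant length and zero divergence.

Several ingredients come from earlier work. The method is that of
Bochner, \cite{Bo}. The conditions (W1) and (W2) below, the use of fields
commuting with $E$, and the idea of applying unimodularity to $\nabla_EE$
are in \cite{T-W}. Our formula (\ref{mixed}) is a special case of
O'Neill's equation for the mixed curvature of a Riemannian submersion,
\cite{O}, and in the homogeneous setting it is contained in the formula
for $K(E,Y)$ in \cite[Section 7]{T-W}. The full trace of O'Neill's
equation leads to the integral formulas of Ranjan, \cite{R}, and Walczak,
\cite{Wa}. None of these results is assumed below.

Section 2 contains the curvature identity. In Section 3 we check that it
applies to SNP fields, and in Section 4 we prove the theorem, together
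with its more general form, \cite[Theorem 7.2]{T-W}.

\section{Unit vector fields and sectional curvatures}

Let $E$ be a unit vector field on any Riemannian manifold, and let
$F=\nabla_EE$. We keep the names given in \cite{T-W} to the following
conditions.

\smallskip
(W1) \ $K(E,Y)\leq 0$ for all unit vectors $Y\perp E$.

(W2) \ $\langle\nabla_YE,Y\rangle=0$ for all vectors $Y\perp E$.
\smallskip

Since $|E|=1$, every derivative $\nabla_YE$ is orthogonal to $E$, and in
particular so is $F$. Any tangent vector extends to a local vector field
$Y$ commuting with $E$: give it constant coefficients in a chart where
$E=\partial/\partial x_1$. For such a field $\nabla_EY=\nabla_YE$.

\begin{proposition}\label{identity}
Suppose that the unit field $E$ satisfies {\rm (W2)} and that $F$ has
constant length. Let $Y_1,\dots,Y_k$ be an orthonormal basis of
$\{E,F\}^\perp$ at a point $p$. Then at this point
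\begin{equation}\label{key}
\sum_{i=1}^kK(E,Y_i)=\Div F+|F|^2+\sum_{i=1}^k|\nabla_{Y_i}E|^2 .
\end{equation}
\end{proposition}

\begin{proof}
For an arbitrary vector $Y$, the condition (W2) applied to
$Y-\langle Y,E\rangle E$ says that
\[
\langle\nabla_YE,Y\rangle=\langle Y,E\rangle\langle Y,F\rangle .
\]
Let $Y$ be a local extension of $Y_i$ commuting with $E$, and
differentiate this equality along $E$. Both factors on the right vanish
at $p$, so at $p$ we get
\[
\langle\nabla_E\nabla_YE,Y\rangle+|\nabla_YE|^2=0 .
\]
Since $R(Y,E)E=\nabla_YF-\nabla_E\nabla_YE$, this means that
\begin{equation}\label{mixed}
K(E,Y_i)=\langle\nabla_{Y_i}F,Y_i\rangle+|\nabla_{Y_i}E|^2 .
\end{equation}

Complete the $Y_i$ to an orthonormal basis of $T_pM$ by adding $E$ and,
if $F\neq0$, also $F/|F|$. We have $\langle\nabla_EF,E\rangle=-|F|^2$
because $F\perp E$, and $\langle\nabla_FF,F\rangle=0$ because $|F|$ is
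constant. Therefore
\[
\Div F=\sum_{i=1}^k\langle\nabla_{Y_i}F,Y_i\rangle-|F|^2,
\]
and summing (\ref{mixed}) over $i$ gives (\ref{key}).
\end{proof}

\section{Stretched non-positive vector fields}

We will use the SNP property only for planes containing $E$. For
orthonormal $E,Y$ the Weyl connection of $\gamma E$ has the sectional
curvature
\begin{equation}\label{hatK}
\widehat K(E,Y)=K(E,Y)-\gamma\langle\nabla_YE,Y\rangle ,
\end{equation}
where $E$ is still a unit field. This is a case of the general formula in
\cite{W}, and it is quickly checked. By (\ref{weyl}), with $\gamma E$ in
place of $E$, we have $\widehat\nabla_XE=\nabla_XE+\gamma X$ and
$\widehat\nabla_EX=\nabla_EX+\gamma X$ for every field $X$. Extend $Y$ to
commute with $E$, so that $\widehat\nabla_YE=\widehat\nabla_EY$. Then
\[
\begin{aligned}
\widehat R(Y,E)E
&=\widehat\nabla_Y(F+\gamma E)-\widehat\nabla_E(\nabla_YE+\gamma Y)\\
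&=\widehat\nabla_YF-\nabla_E\nabla_YE-\gamma\nabla_YE .
\end{aligned}
\]
At the given point $Y$ and $F$ are orthogonal to $E$, so
$\widehat\nabla_YF-\nabla_YF$ is a multiple of $E$. Taking the scalar
product with $Y$ we get (\ref{hatK}).

The next statement, with its argument, is the part of
\cite[Proposition 3.2]{T-W} that we need.

\begin{proposition}\label{snp}
A unit SNP vector field $E$ with $\Div E=0$ satisfies {\rm (W1)} and
{\rm (W2)}.
\end{proposition}

\begin{proof}
For a unit vector $Y\perp E$ and all large $\gamma$ we have
$K(E,Y)\leq\gamma\langle\nabla_YE,Y\rangle$ by (\ref{hatK}). Hence
$\langle\nabla_YE,Y\rangle\geq0$. Over any orthonormal basis of $E^\perp$
these numbers add up to $\Div E=0$, so they all vanish. This is (W2), and
the first inequality becomes (W1).
\end{proof}

\section{Weyl connections on unimodular homogeneous spaces}

Let $G$ be a Lie group, $H$ a compact subgroup, and let $M=G/H$ carry a
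$G$-invariant metric. The homogeneous Weyl connections of \cite{T-W} are
those given by $G$-invariant vector fields on $M$. Such a field has
constant length, because $G$ acts transitively by isometries.
Unimodularity enters through the following standard fact.

\begin{lemma}\label{div}
If $G$ is unimodular, then $\Div V=0$ for every $G$-invariant vector
field $V$ on $M$.
\end{lemma}

\begin{proof}
Choose $v\in T_eG$ projecting to $V(eH)$. By the invariance of $V$, the
left invariant field generated by $v$ projects to $V$ everywhere. Hence
the flow of $V$ is the projection of the right translations by
$\exp(tv)$. These preserve the Haar measure, since $G$ is unimodular. As
$H$ is compact, the Haar measure projects to a $G$-invariant Radon
measure on $M$, that is, to a constant multiple of the Riemannian volume.
So the flow of $V$ preserves the volume.
\end{proof}

We can now prove the two theorems of Tereszkiewicz and Wojtkowski.

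\begin{theorem}\label{main}
If $G$ is unimodular, then every $G$-invariant SNP vector field $E$ on
$M=G/H$ is parallel.
\end{theorem}

\begin{theorem}\label{general}
If $G$ is unimodular, then every $G$-invariant vector field $E$ on
$M=G/H$ satisfying {\rm (W1)} and {\rm (W2)} is parallel.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{main} and \ref{general}]
The zero field is parallel, so after multiplying $E$ by a positive
constant we may assume $|E|=1$. By Lemma~\ref{div} and
Proposition~\ref{snp}, the conditions (W1) and (W2) hold under the
hypotheses of either theorem.

The field $F=\nabla_EE$ is again $G$-invariant, so it has constant length
and zero divergence. Thus (W1) and (\ref{key}) give, at every point,
\[
0\geq\sum_{i=1}^kK(E,Y_i)=|F|^2+\sum_{i=1}^k|\nabla_{Y_i}E|^2 .
\]
Hence $\nabla_EE=F=0$ and all $\nabla_{Y_i}E=0$. Since $F=0$, the vectors
$E,Y_1,\dots,Y_k$ span the tangent space, and so $\nabla E=0$.
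\end{proof}

An example from \cite[Section 5]{T-W} shows what is gained by omitting
the direction of $F$. The unimodular group SOL has an orthonormal left
invariant frame $b,e_1,e_2$ with $[b,e_1]=e_1$, $[b,e_2]=-e_2$ and
$[e_1,e_2]=0$. The field $E=e_1$ satisfies (W2), and $F=b$. Here
$K(E,b)=-1$ and $K(E,e_2)=1$. The Ricci curvature of $E$ is zero, so it
does not detect that $E$ fails to be parallel. The sum in (\ref{key}) is
equal to $|F|^2=1$, and it does.

\end{document}
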